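\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\OM}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Viscous fluid around a thin obstacle]{3D viscous fluid around a thin obstacle:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

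\begin{abstract}
Lacave proved that Leray solutions of the 3D Navier--Stokes equations outside an obstacle shrinking to a curve converge, along a subsequence, to a Leray solution in the whole space. We give a short self-contained proof of this theorem and of the accompanying stability theorem. The test functions are explicit: we pull back a divergence free field by a map which collapses a thin tube onto the curve, and we mollify. The argument applies to any finite union of bi-Lipschitz arcs.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a viscous incompressible flow past a solid whose thickness tends to zero. As in \cite{lacave}, an \emph{obstacle} is a compact subset of $\R^3$ with simply connected complement. Given obstacles $\Cc_n$ and a viscosity $\nu>0$, the velocity $u^n$ and the pressure $p^n$ in $\OM_n:=\R^3\setminus\Cc_n$ satisfy
\[
\pd_t u^n-\nu\Delta u^n+u^n\cdot\na u^n=-\na p^n,\qquad \diver u^n=0,\qquad u^n|_{\pd\OM_n}=0 .
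\]
All these flows start from the same vorticity $\omega_0$, a smooth, compactly supported, divergence free field on $\R^3$. Lacave \cite{lacave} identified the limit of $u^n$ when $\Cc_n$ shrinks to a compact set, and showed that a curve leaves no trace in the limit.

\emph{Our aim is to prove these results using only mollification, weak compactness, the Sobolev inequality and the almost everywhere differentiability of Lipschitz functions.}

\subsection{Leray solutions}

For an open set $\OM\subset\R^3$, let $V(\OM)$ be the space of divergence free fields in $C^\infty_c(\OM)$. Let $\Hc(\OM)$ and $\Vc(\OM)$ be its closures in $L^2$ and in $H^1$, and let $\Vc'(\OM)$ be the dual of $\Vc(\OM)$. Fields are always extended by zero, so that $\Hc(\OM)$ and $\Vc(\OM)$ are closed subspaces of $L^2(\R^3)$ and $H^1(\R^3)$ which increase with $\OM$. We write $(\cdot,\cdot)$ for the scalar product of $L^2(\R^3)$ and $\Pb_\OM$ for the orthogonal projection onto $\Hc(\OM)$, and we set
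\[
F(u):=u\otimes u-\nu\na u .
\]
We use the same notion of solution as \cite{lacave}.

\begin{definition}\label{def}
A Leray solution on $\OM$ with initial velocity $u_0\in\Hc(\OM)$ is a field
\[
u\in C([0,\infty);\Vc'(\OM))\cap L^\infty_{\loc}([0,\infty);\Hc(\OM))\cap L^2_{\loc}([0,\infty);\Vc(\OM))
\]
such that, for all $t\ge0$ and all $\psi\in C^1([0,\infty);\Vc(\OM))$,
\begin{gather}
(u(t),\psi(t))=(u_0,\psi(0))+\int_0^t\bigl[(u,\pd_t\psi)+(F(u),\na\psi)\bigr]\,ds,\label{weak}\\
\|u(t)\|_{L^2}^2+2\nu\int_0^t\|\na u\|_{L^2}^2\,ds\le\|u_0\|_{L^2}^2.\label{energy}
\end{gather}
\end{definition}

Continuity in $\Vc'(\OM)$ and the bound in $\Hc(\OM)$ ensure that $u(t)\in\Hc(\OM)$ for every $t$.

The initial velocity in $\OM_n$ is
\begin{equation}\label{data}
u_0^n:=\Pb_{\OM_n}v_0,\qquad\text{where}\quad v_0:=\curl A,\quad A:=\frac1{4\pi|x|}*\omega_0 .
\end{equation}
Thus $v_0$ is given by the Biot--Savart law. It belongs to $\Hc(\R^3)$. Indeed, $A=O(|x|^{-1})$ and $v_0=O(|x|^{-2})$ at infinity, so if $\theta\in C_c^\infty(\R^3)$ equals $1$ near $0$, then $\curl(\theta(\cdot/R)A)\to v_0$ in $L^2$ as $R\to\infty$.

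\subsection{Main results}

Section \ref{sect2} contains the proof of the stability theorem \cite[Theorem 1.4]{lacave}. The sets need not be smooth, nor their complements simply connected.

\begin{theorem}\label{main1}
Let $\Cc_n\supset\Cc$ be compact sets such that $\Cc_n\to\Cc$ in the Hausdorff distance, and let $\OM=\R^3\setminus\Cc$. Let $\omega_0\in V(\R^3)$, and let $u^n$ be any Leray solution on $\OM_n$ with initial velocity \eqref{data}. Then a subsequence of $u^n$ converges weakly-$*$ in $L^\infty(\R^+;L^2(\OM))$ to a Leray solution on $\OM$ with initial velocity $\Pb_\OM v_0$.
\end{theorem}

In \cite{lacave}, the inclusion $\Cc\subset\Cc_n$ is not written in the statement, but it is assumed at the start of the proof (Subsection 2.1 there). Appendix \ref{app} shows that it cannot be omitted.

The main result is the removability of curves. We call \emph{bi-Lipschitz arc} the image of a map $\gamma:[0,1]\to\R^3$ satisfying, for some $\Lambda\ge1$,
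\begin{equation}\label{bilip}
\Lambda^{-1}|s-t|\le|\gamma(s)-\gamma(t)|\le\Lambda|s-t|\qquad\forall s,t\in[0,1].
\end{equation}

\begin{theorem}\label{main2}
Let $\Cc$ be a compact set contained in a finite union of bi-Lipschitz arcs, and let $\Cc_n$ be compact sets converging to $\Cc$ in the Hausdorff distance. Let $\omega_0\in V(\R^3)$, and let $u^n$ be any Leray solution on $\OM_n$ with initial velocity \eqref{data}. Then a subsequence of $u^n$ converges weakly-$*$ in $L^\infty(\R^+;L^2(\R^3))$ to a Leray solution on $\R^3$ with initial velocity $v_0$.
\end{theorem}

This contains \cite[Theorem 1.5]{lacave}, where $\Cc$ is a compact injective curve with a $C^2$ arclength parametrization and the $\Cc_n$ are smooth obstacles containing $\Cc$. Indeed, if $\gamma$ is injective and $C^1$ with $\gamma'\neq0$, then $|\gamma(s)-\gamma(t)|/|s-t|$ extends to a positive continuous function on $[0,1]^2$, which gives \eqref{bilip}. Theorem \ref{main2} also allows loops, corners and crossings.

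The difficulty is to approximate a divergence free field by divergence free fields vanishing near $\Cc$. For a point, Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL} in 2D and Iftimie and Kelliher \cite{IK} in 3D truncate a stream function. For a curve, Lacave truncates the field itself, with a cutoff built from the nearest point projection, and corrects the divergence by Bogovskii's theorem in a ball with the curve removed. The later treatments of thin bodies known to us \cite{HPS,BFO,HH} also rest on estimates for the divergence equation.

In Section \ref{sect3} there is no divergence to correct. We pull the field back by a uniformly Lipschitz map which sends a tube of radius $2\e$ onto the curve. The result is automatically divergence free, and it vanishes in the tube because the map has rank at most one there. The $L^2$ error is $O(\e)$, so mollifying at scale $\e$ gives a bound in $H^1$.

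The passage to the limit is shorter as well. We work with the zero extensions in the whole space, which avoids the local Leray projections and harmonic pressures of \cite{lacave}. One argument then serves both theorems, and the convergence of the initial velocities reduces to a remark on orthogonal projections.

The individual ingredients are classical. Lemma \ref{piola} is Piola's identity, and \eqref{sigma} is McShane's extension formula \cite{McShane}. Pull-back followed by mollification is a standard way to smooth fields near a boundary, see Ern and Guermond \cite{EG}, and collapsing onto a set of lower dimension is familiar from Federer and Fleming \cite{FF}. From \cite{lacave} we keep the observation that a tube of volume $O(\e^2)$ leads to weak $H^1$ convergence, and that this suffices. The compactness argument is that of Leray \cite{Leray} and Hopf \cite{Hopf}. Condition \eqref{approx} below is Mosco convergence, which Bella, Feireisl and Oschmann \cite{BFO} use for a related limit. We have not found the collapsing construction applied to the present problem elsewhere.

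\medskip
\emph{Notation:} we fix $\rho\in C_c^\infty(B(0,1))$ with $\rho\ge0$ and $\int\rho=1$, and we set $\rho_\e=\e^{-3}\rho(\cdot/\e)$. The letter $c$ denotes constants independent of $n$ and $\e$. We recall that
\begin{equation}\label{moll}
\|f-\rho_\e*f\|_{L^2}\le\e\|\na f\|_{L^2},\qquad
\|\na(\rho_\e*f)\|_{L^2}\le\frac c\e\|f\|_{L^2}.
\end{equation}

\section{Stability under Hausdorff approximations}\label{sect2}

In this section, $\OM_n\subset\OM$ are arbitrary open subsets of $\R^3$ such that
\begin{equation}\label{approx}
\|\f-Q_n\f\|_{H^1}\to0\qquad\forall\f\in\Vc(\OM),
\end{equation}
where $Q_n$ is the orthogonal projection of $H^1(\R^3)$ onto $\Vc(\OM_n)$. As $\|Q_n\|\le1$, it is enough to check \eqref{approx} on a dense subset of $\Vc(\OM)$.

\subsection{Convergence of the initial velocity}

\begin{lemma}\label{initial}
For every $v\in L^2(\R^3)$, we have $\Pb_{\OM_n}v\to\Pb_\OM v$ strongly in $L^2(\R^3)$.
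\end{lemma}

\begin{proof}
Let $w=\Pb_\OM v$. Since $\Hc(\OM_n)\subset\Hc(\OM)$, the field $\Pb_{\OM_n}v=\Pb_{\OM_n}w$ is the element of $\Hc(\OM_n)$ closest to $w$. Hence, for any $\f\in V(\OM)$,
\[
\|w-\Pb_{\OM_n}v\|_{L^2}\le\|w-Q_n\f\|_{L^2}\longrightarrow\|w-\f\|_{L^2},
\]
and the last quantity can be made arbitrarily small.
\end{proof}

\subsection{Time evolution}

\begin{proposition}\label{stab}
Let $u^n$ be Leray solutions on $\OM_n$ whose initial velocities $u_0^n$ converge to $u_0$ in $L^2(\R^3)$. Then a subsequence converges, weakly-$*$ in $L^\infty(\R^+;L^2(\R^3))$ and strongly in $L^2_{\loc}([0,\infty)\times\R^3)$, to a Leray solution on $\OM$ with initial velocity $u_0$.
\end{proposition}

\begin{proof}
Let $M=\sup_n\|u_0^n\|_{L^2}$. By \eqref{energy}, $\|u^n(t)\|_{L^2}\le M$ for all $t$, and $\na u^n$ is bounded in $L^2(\R^+\times\R^3)$. The H\"older and Sobolev inequalities give $\|f\|_{L^4}^2\le c\|f\|_{L^2}^{1/2}\|\na f\|_{L^2}^{3/2}$ for $f\in H^1(\R^3)$. Therefore, for every $T>0$,
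\begin{equation}\label{flux}
F(u^n)\text{ is bounded in }L^{4/3}(0,T;L^2(\R^3)).
\end{equation}

\emph{Step 1: weak convergence at every time.} Let $\f\in\Vc(\OM)$ and $s,t\in[0,T]$. Taking $\psi=Q_n\f$ in \eqref{weak} and using \eqref{flux}, we get
\begin{equation}\label{equi}
|(u^n(t)-u^n(s),\f)|\le c_T|t-s|^{1/4}\|\f\|_{H^1}+2M\|\f-Q_n\f\|_{L^2}.
\end{equation}
We extract a subsequence along which $u^n(s)$ converges weakly in $L^2$ for every rational $s\ge0$. By \eqref{equi} and \eqref{approx}, $(u^n(t),\f)$ is then a Cauchy sequence for every $t\geq 0$. Now $u^n(t)$ is bounded in $\Hc(\OM)$, in which $\Vc(\OM)$ is dense. So it has a weak limit $u(t)$ in this closed subspace of $L^2(\R^3)$, that is,
\begin{equation}\label{everyt}
u^n(t)\rightharpoonup u(t)\quad\text{in }L^2(\R^3),\qquad\forall t\ge0 .
\end{equation}

Letting $n\to\infty$ in \eqref{equi} shows that $u\in C([0,\infty);\Vc'(\OM))$. Being bounded in $\Hc(\OM)$, $u$ is also weakly continuous, hence measurable, with values in that space. By \eqref{everyt} and dominated convergence, $u^n\to u$ weakly-$*$ in $L^\infty(\R^+;L^2)$. As $u^n$ is bounded in the Hilbert space $L^2(0,T;\Vc(\OM))$, the limit $u$ belongs to this space and $u^n\rightharpoonup u$ there. Since $\|u_0^n\|_{L^2}\to\|u_0\|_{L^2}$, weak lower semicontinuity gives \eqref{energy} for $u$ at every time.

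\emph{Step 2: strong convergence.} Let $z^n=u^n-u$, let $B$ be a ball and fix $\e>0$. By \eqref{everyt}, the spatial convolution $\rho_\e*z^n$ tends to $0$ at every point $(t,x)$. It is bounded by $2M\|\rho_\e\|_{L^2}$, so it tends to $0$ in $L^2((0,T)\times B)$. By \eqref{moll},
\[
\limsup_{n\to\infty}\|z^n\|_{L^2((0,T)\times B)}\le\e\sup_n\|\na z^n\|_{L^2((0,T)\times\R^3)}\le c\,\e .
\]
As $\e$ is arbitrary, $u^n\to u$ in $L^2((0,T)\times B)$. Thus $F(u^n)\to F(u)$ in the sense of distributions, and by \eqref{flux} weakly in $L^{4/3}(0,T;L^2(\R^3))$.

\emph{Step 3: the equation.} Let $\psi\in C^1([0,\infty);\Vc(\OM))$. Then $Q_n\psi$ is an admissible test function for $u^n$. By \eqref{approx}, $Q_n\psi\to\psi$ and $\pd_tQ_n\psi=Q_n\pd_t\psi\to\pd_t\psi$ in $H^1$ at each time, and therefore in $L^4(0,T;H^1)$ by dominated convergence. Each term of \eqref{weak}, written for $u^n$ and $Q_n\psi$, pairs a weakly convergent sequence with a strongly convergent one. In the limit we obtain \eqref{weak} for $u$ and $\psi$, at every $t$.
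\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The support of a field $\f\in V(\R^3\setminus\Cc)$ lies at positive distance from $\Cc$, so it does not meet $\Cc_n$ for large $n$. Hausdorff convergence alone thus implies
\begin{equation}\label{haus}
\forall\f\in V(\R^3\setminus\Cc),\qquad Q_n\f=\f\ \text{ for $n$ large enough.}
\end{equation}
Hence \eqref{approx} holds for $\OM=\R^3\setminus\Cc$, and $\OM_n\subset\OM$ by assumption. Lemma \ref{initial} and Proposition \ref{stab} give the result.
\end{proof}

\section{Viscous flow around a curve}\label{sect3}

It remains to see that, for a curve, \eqref{approx} holds with $\OM=\R^3$.

\subsection{Approximation of the test functions}

For $\f\in V(\R^3)$ and a Lipschitz map $\Phi:\R^3\to\R^3$, not necessarily injective, the \emph{pull-back} of $\f$ is the bounded field defined almost everywhere by
\begin{equation}\label{pull}
\Phi^*\f:=\sum_{(i,j,k)}(\f_i\circ\Phi)\,\na\Phi_j\times\na\Phi_k ,
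\end{equation}
where the sum runs over the three cyclic permutations of $(1,2,3)$.

\begin{lemma}\label{piola}
We have $\diver(\Phi^*\f)=0$ in the sense of distributions on $\R^3$.
\end{lemma}

\begin{proof}
If $\Phi$ is smooth, then $\na\Phi_j\times\na\Phi_k=\curl(\Phi_j\na\Phi_k)$ is divergence free, so
\[
\diver(\Phi^*\f)=\sum_{(i,j,k)}\sum_{l=1}^3(\pd_l\f_i)(\Phi)\,\na\Phi_l\cdot(\na\Phi_j\times\na\Phi_k)=(\diver\f)(\Phi)\det D\Phi=0 .
\]
If $\Phi$ is Lipschitz, then as $\delta\to0$ the maps $\rho_\delta*\Phi$ converge uniformly to $\Phi$, and their derivatives converge boundedly almost everywhere to $D\Phi$. Hence $(\rho_\delta*\Phi)^*\f\to\Phi^*\f$ in $L^1_{\loc}$, and the identity passes to the limit.
\end{proof}

\begin{proposition}\label{dense}
If $D\subset\R^3$ is open and $\Gamma$ is a bi-Lipschitz arc, then $\Vc(D\setminus\Gamma)=\Vc(D)$.
\end{proposition}

\begin{proof}
We fix $\f\in V(D)$ and show that $\f\in\Vc(D\setminus\Gamma)$. Let $\gamma$ parametrize $\Gamma$ as in \eqref{bilip}, let $d(x)=\dist(x,\Gamma)$ and let $0<\e<1$.

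\emph{Step 1: collapsing the tube.} The function
\begin{equation}\label{sigma}
\sigma(x):=\min\Bigl\{1,\ \min_{s\in[0,1]}\bigl(s+\Lambda|x-\gamma(s)|\bigr)\Bigr\}
\end{equation}
is $\Lambda$-Lipschitz from $\R^3$ to $[0,1]$, and $\sigma(\gamma(t))=t$ by \eqref{bilip}. So $h(x):=\gamma(\sigma(x))-x$ vanishes on $\Gamma$ and is $K$-Lipschitz with $K=1+\Lambda^2$. In particular $|h|\le Kd$. Let $\chi$ be equal to $1$ on $[0,2]$, affine on $[2,3]$ and zero on $[3,\infty)$, and set
\[
\Phi^\e(x):=x+\chi\bigl(d(x)/\e\bigr)\,h(x).
\]
This map equals $\gamma\circ\sigma$ on $\{d<2\e\}$ and the identity on $\{d>3\e\}$. Since $|h|\le3K\e$ on $\{d\le3\e\}$ and $d$ is $1$-Lipschitz,
\begin{equation}\label{Phi}
|\Phi^\e(x)-x|\le3K\e,\qquad |D\Phi^\e|\le1+K+\e^{-1}\cdot3K\e=1+4K\quad\text{a.e.}
\end{equation}

\emph{Step 2: pulling back.} The field $w_\e:=(\Phi^\e)^*\f$ is divergence free by Lemma \ref{piola}. By \eqref{Phi}, it satisfies $|w_\e|\le c$ and it is supported within distance $3K\e$ of $\supp\f$.

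We claim that $w_\e=0$ almost everywhere on $\{d<2\e\}$. At almost every point of this open set, $\sigma$ and $\Phi^\e=\gamma\circ\sigma$ are both differentiable. As $\gamma$ is $\Lambda$-Lipschitz, we have there $|D\Phi^\e\,\xi|\le\Lambda|\na\sigma\cdot\xi|$ for all $\xi\in\R^3$. So $D\Phi^\e$ has rank at most one, and all the cross products in \eqref{pull} vanish.

On $\{d>3\e\}$ we have $w_\e=\f$. The remaining set $\{d\le3\e\}$ is covered by the balls of radius $(3+\Lambda)\e$ centered at the points $\gamma(m\e)$, for the integers $0\le m\le1/\e$. Its volume is thus at most $c\,\e^2$, and
\begin{equation}\label{rate}
\|w_\e-\f\|_{L^2}\le c\,\e .
\end{equation}

\emph{Step 3: mollifying.} The field $\f_\e:=\rho_\e*w_\e$ is smooth and divergence free. It vanishes on $\{d<\e\}$ and is supported within distance $(3K+1)\e$ of $\supp\f$. Hence $\f_\e\in V(D\setminus\Gamma)$ for small $\e$. We write
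\[
\f_\e=\rho_\e*\f+\rho_\e*(w_\e-\f).
\]
As $\e\to0$, the first term tends to $\f$ in $H^1$. By \eqref{rate} and \eqref{moll}, the second tends to $0$ in $L^2$ and is bounded in $H^1$. Therefore $\f_\e\rightharpoonup\f$ in $H^1$. The closed subspace $\Vc(D\setminus\Gamma)$ is weakly closed, so it contains $\f$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Starting from $D=\R^3$, we remove one at a time the finitely many arcs which cover $\Cc$. By Proposition \ref{dense} the space $\Vc$ does not change, so $V(\R^3\setminus\Cc)$ is dense in $\Vc(\R^3)$. In view of \eqref{haus}, condition \eqref{approx} holds with $\OM=\R^3$. Lemma \ref{initial} gives $u_0^n\to\Pb_{\R^3}v_0=v_0$ in $L^2(\R^3)$, and Proposition \ref{stab} concludes the proof. \qed

\appendix

\section{The inclusion $\Cc\subset\Cc_n$ in Theorem \ref{main1}}\label{app}

The following example, which is not used above, shows that Theorem \ref{main1} fails without the inclusion, even for smooth obstacles. Let $\Cc$ be the closed unit ball and $\OM=\R^3\setminus\Cc$. Take $v_0=\curl(\theta x_2e_3)$, where $\theta\in C_c^\infty(\R^3)$ equals $1$ near $\Cc$. Then $v_0=e_1$ on $\Cc$, and $v_0$ is the Biot--Savart field of $\omega_0=\curl v_0$.

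Let $(\f_j)$ be a dense sequence in $\Vc(\R^3)$, and let $S_n$ be a finite $1/n$-dense subset of $\Cc$. Since $S_n$ is covered by finitely many segments, Proposition \ref{dense} provides fields $\f_{j,n}\in V(\R^3\setminus S_n)$ with $\|\f_{j,n}-\f_j\|_{H^1}\le1/n$ for $j\le n$. Let $\Cc_n$ be a union of disjoint closed balls centered at the points of $S_n$, with radii less than $1/n$ and so small that the balls avoid the supports of these fields.

The $\Cc_n$ are smooth obstacles converging to $\Cc$, and yet \eqref{approx} holds with $\R^3$ as limit domain. By Section \ref{sect2}, every subsequence of $u^n$ has a further subsequence converging to a Leray solution $u$ on $\R^3$ with initial velocity $v_0$. If $u|_\OM$ were a Leray solution on $\OM$, we would have $\mathbf 1_\OM u(t)\in\Hc(\OM)$ for almost every $t$, hence $\mathbf 1_\OM v_0\in\Hc(\OM)$ by weak continuity at $t=0$. This is impossible, because $\diver(\mathbf 1_\OM v_0)=-\pd_1\mathbf 1_{\Cc}\neq0$.

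\end{document}
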